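\documentclass{amsart}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\Lie}{\mathop{\rm Lie}\nolimits}

\begin{document}

\title[Fixed vectors of abelian subgroups of $Sp_{2n}(2)$]{Fixed vectors of abelian subgroups of $Sp_{2n}(2)$ in characteristic $2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2000]{20G05, 20G40}
\keywords{Symplectic group, Abelian subgroups, Weight strings, Unisingular representations}
\maketitle

{\small{\bf Abstract}
Zalesski classified the irreducible $2$-modular representations of $Sp_{2n}(2)$ in which every abelian subgroup has a trivial constituent. We give a short proof. It avoids the theory of maximal tori of finite groups of Lie type, and it replaces the Premet-type theorem on weights, quoted in the original proof, by a direct argument. The same method recovers his classification of the unisingular representations.
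}

\section{Introduction}

Given a finite group of Lie type and an irreducible module in the defining characteristic, one can ask which elements and subgroups fix a non-zero vector. For single elements this is the eigenvalue $1$ problem, see \cite{GT} and \cite{Z09}. Zalesski \cite{Z} found the modules for $Sp_{2n}(2)$ on which all abelian subgroups have this property. This note gives a short proof of his theorem.

Let $F$ be an algebraically closed field of characteristic $2$, let $n>1$, and put $\GG=Sp_{2n}(F)$ and $G=Sp_{2n}(2)$. Let $\om_1,\ldots,\om_n$ be the fundamental weights of $\GG$, and $V_\om$ the irreducible $\GG$-module with highest weight $\om$. By Steinberg's restriction theorem \cite{St63}, the irreducible $FG$-modules are the restrictions of the $V_\om$ with
$$\om=a_1\om_1+\cdots+a_n\om_n,\qquad a_i\in\{0,1\}.$$
Throughout, $\om$ has this form. Let $T^\#$ be the elementary abelian subgroup of order $3^n$ in $Sp_2(2)\times\cdots\times Sp_2(2)\subset G$.

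\begin{theo}[{\cite[Theorems 1.1 and 3.7]{Z}}]\label{main}
The trivial module $1_A$ is a constituent of $V_\om|_A$ for all abelian subgroups $A$ of $G$ precisely in the following cases:

$(1)$ $a_n=0$, and either $\sum a_ii$ is even or $\sum a_i>2;$

$(2)$ $a_n=1$ and $\sum a_ii\geq 2n$.

\noindent In these cases every abelian subgroup fixes a non-zero vector. In all other cases $1_{T^\#}$ is not a constituent of $V_\om|_{T^\#}$.
\end{theo}

Maximal tori of $G$ are abelian and $T^\#$ is one of them, so the version for maximal tori is included.

In \cite[Theorem 1.1]{Z} the parity condition in (1) is printed as ``$\sum a_i$ is even''. This is a misprint: that statement is deduced from \cite[Theorem 3.7]{Z}, which has $\sum a_ii$, as above. For $n>2$ the weights $\om_2$ and $\om_1+\om_2$ show that the printed version fails in both directions.

The proof in \cite{Z} has two parts. On the group side, an abelian subgroup of odd order is embedded in a maximal torus by a theorem of Springer and Steinberg. The maximal tori are then classified, put in canonical form and examined by cases. We replace this by one remark: the eigencharacters of a group of matrices over $\FF_2$ are permuted by squaring (Section 2.2).

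On the module side, \cite{Z} quotes the theorem that for $a_n=0$ the module $V_\om$ has the same weights as in characteristic $0$ \cite[Proposition 13 and Theorem 15]{Z09}. That result extends the theorems of Suprunenko \cite{Su} and Premet \cite{Pr} to a case which they exclude. We use none of these. Instead, we show that a gap in a string of weights cannot be bridged by a shortest product of root operators (Lemma \ref{string}). Apart from basic facts on algebraic groups and highest weights, we quote only Steinberg's restriction theorem and the factorization (\ref{spin}) below; both are used in \cite{Z} as well.

Several ingredients are taken from \cite{Z}. These are the test subgroup $T^\#$ and its use for necessity (Lemma 3.6 there), the weights $\om_1$, $\om_1+\om_2$, $3\om_1$ and the way to obtain them when $a_n=1$ (Lemma 2.6), and the relation $2\ep_1=\ep_2$ on suitable tori (Lemma 3.3). Our Lemma \ref{irr} is known, and goes back to Curtis \cite{Cu} and Steinberg \cite{St63}. Reordering a shortest product is the usual Poincar\'e--Birkhoff--Witt device, and the descent in Lemma \ref{hook} follows \cite[\S 13.4]{Hu72}. The statements of Lemmas \ref{string} and \ref{hook} are consequences of \cite{Z09}. The point here is their short proof; we have not compared it with the arguments in \cite{Pr,Su,Z09}, and claim no priority for its individual steps.

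The method also gives the second theorem of \cite{Z}. Following that paper, let ${\rm Si}(n)$ be the largest $l$ for which there are positive integers $n_1,\ldots,n_l$ with sum at most $n$ and with the numbers $2^{n_i}+1$ pairwise coprime.

\begin{theo}[{\cite[Theorem 1.3]{Z}}]\label{uni}
All elements of $G$ have eigenvalue $1$ on $V_\om$ precisely in the following cases:

$(1)$ $a_n=0$ and $\om$ is not of the form $\om_i$ with $i$ odd;

$(2)$ $a_n=1$ and $\sum a_ii\geq n+{\rm Si}(n)$.
\end{theo}

Theorem \ref{main} is proved in Sections 2 and 3. Section 4 is needed only for Theorem \ref{uni}.

\medskip
{\it Notation}\,\, All $\GG$-modules are rational and finite-dimensional. For such a module $V$, the set of weights is $\Omega(V)$ and the $\nu$-weight space is $V[\nu]$. Characters are written additively. The symplectic form on $F^{2n}$ is $\langle\ ,\ \rangle$.

\section{Preliminaries}

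\subsection{Roots and weights of type $C_n$}

Fix a symplectic basis of $\FF_2^{2n}$. Let $\TT$ be the torus of matrices $\diag(t_1,\ldots,t_n,t_n^{-1},\ldots,t_1^{-1})$ in $\GG$, and let $\ep_i$ be the character sending this matrix to $t_i$. The {\it coordinates} of a weight $\mu=\sum\mu_i\ep_i$ are the integers $\mu_i$, and $(\ ,\ )$ is the inner product for which the $\ep_i$ are orthonormal. The Weyl group $W$ acts by permutations and sign changes of the coordinates. The short roots are $\pm\ep_i\pm\ep_j$ with $i\neq j$; they form one $W$-orbit. The simple roots are $\al_i=\ep_i-\ep_{i+1}$ for $i<n$ and $\al_n=2\ep_n$, and $\om_i=\ep_1+\cdots+\ep_i$.

The first coordinate of $\om$ is $\gamma(\om):=\sum a_i$, the last is $a_n$, and the sum of the coordinates is $\delta(\om):=\sum a_ii$. Every $\mu\in\Omega(V_\om)$ satisfies
\begin{equation}\label{bounds}
\max|\mu_i|\leq\gamma(\om),\qquad \sum|\mu_i|\leq\delta(\om),\qquad \sum\mu_i\equiv\delta(\om)\pmod 2.
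\end{equation}
Indeed, we may assume that $\mu$ is dominant. Now $\om-\mu$ is a sum of simple roots, each of which has non-negative first coordinate and coordinate sum $0$ or $2$.

If $a_n=1$, put $\om'=\om-\om_n$. Then $V_\om\cong V_{\om'}\otimes V_{\om_n}$ by \cite[Corollary to Theorem 41]{St}. The module $V_{\om_n}$ is the spin module of type $B_n$ pulled back along the special isogeny, and its weights form the orbit $W\om_n$ (see \cite[\S 5.4]{Hu06}). Thus
\begin{equation}\label{spin}
\Omega(V_\om)=\{\mu+\si:\ \mu\in\Omega(V_{\om'}),\ \si=\pm\ep_1\pm\cdots\pm\ep_n\}\qquad\text{if } a_n=1.
\end{equation}

\subsection{Abelian subgroups}

\begin{lemma}\label{frob}
An abelian subgroup $B\subset G$ of odd order is conjugate in $\GG$ to a subgroup $D$ of $\TT$. The multiset of the $2n$ characters $\pm\ep_i|_D$ is stable under multiplication by $2$.
\end{lemma}

Proof. The space $F^{2n}$ is the direct sum of the common eigenspaces $E_\chi$ of $B$. The spaces $E_\chi$ and $E_\psi$ are orthogonal unless $\psi=-\chi$, and $\chi=-\chi$ only for $\chi=0$. So there is a symplectic basis of common eigenvectors, which gives the first claim. The matrices in $B$ have entries in $\FF_2$. Hence squaring the entries of a vector is a semilinear bijection $E_\chi\to E_{2\chi}$, which gives the second. $\Box$

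\begin{lemma}\label{three}
Let $V$ be a $\GG$-module.

$(1)$ Suppose that $\Omega(V)$ contains $0$, or contains all three of $\ep_1$, $3\ep_1$, $2\ep_1+\ep_2$. Then every abelian subgroup $A$ of $G$ fixes a non-zero vector of $V$.

$(2)$ If $1_{T^\#}$ is a constituent of $V|_{T^\#}$, then $V$ has a weight whose coordinates are all divisible by $3$.
\end{lemma}

Proof. (1) Apply Lemma \ref{frob} to the largest subgroup $B$ of odd order in $A$. For some $j$ and some sign, the weight $2\ep_1\pm\ep_j$ is trivial on $D$. This weight is $W$-conjugate to $\ep_1$, $3\ep_1$ or $2\ep_1+\ep_2$. So, under either hypothesis, the fixed space of $B$ in $V$ is non-zero. The $2$-group $A/B$ acts on this space, and fixes a non-zero vector because the characteristic is $2$.

(2) By Lemma \ref{frob} and comparison of orders, $T^\#$ is conjugate to $\{t\in\TT:t^3=1\}$. A weight is trivial on this group exactly when $3$ divides all its coordinates. $\Box$

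\subsection{The weights of $V_\om$ for $a_n=0$}

In this subsection $a_n=0$ and $V=V_\om$.

A short root $\beta$ is the sum of two {\it terms} $\pm\ep_i$ and $\pm\ep_j$. Let $e,e'$ be the basis vectors of $F^{2n}$ with these weights. The root operator $X_\beta\in\Lie(\GG)$ is given by $X_\beta u=\langle u,e\rangle e'+\langle u,e'\rangle e$, and on $V$ it maps $V[\nu]$ into $V[\nu+\beta]$. In characteristic $2$ we have, for short roots $\beta,\beta'$,
\begin{equation}\label{comm}
[X_\beta,X_{\beta'}]=\begin{cases}0&\text{if }(\beta,\beta')\geq0,\\ X_{\beta+\beta'}&\text{if }(\beta,\beta')=-1.\end{cases}
\end{equation}
The remaining commutator $[X_\beta,X_{-\beta}]$ lies in $\Lie(\TT)$, so it is a scalar on each weight space. The $X_\beta$ and $\Lie(\TT)$ span a Lie algebra $\mathfrak s$. It consists of all matrices $X$ for which the form $\langle Xu,u'\rangle$ is alternating, since both spaces have dimension $n(2n-1)$ and one contains the other. In particular, $\GG$ normalizes $\mathfrak s$.

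\begin{lemma}\label{irr}
$V$ is an irreducible $\mathfrak s$-module.
\end{lemma}

Proof. Let $M$ be the $\mathfrak s$-submodule generated by a highest weight vector $v$. For $g\in\GG$ the submodule $gM$ is generated by $gv$. The root elements $x_{\al_i}(c)$ fix $v$, and so do the $x_{-\al_i}(c)$ when $a_i=0$. When $a_i=1$, the root $\al_i$ is short and $x_{-\al_i}(c)v=v+cX_{-\al_i}v\in M$. These elements generate $\GG$, so $M$ is $\GG$-stable and $M=V$.

Suppose that $V$ has $\mathfrak s$-submodules of dimension $d>0$. They form a closed $\GG$-stable subset of a Grassmannian. By Borel's fixed point theorem, one of them is stable under the standard Borel subgroup, and hence contains $v$. So $d=\dim V$. $\Box$

\begin{lemma}\label{string}
Let $\al$ be a short root and $m>0$ an integer. If $\nu$ and $\nu+m\al$ are weights of $V$, then so is $\nu+k\al$ for every integer $k$ with $0<k<m$.
\end{lemma}

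Proof. We may assume that $\al=\ep_1+\ep_2$. If the lemma fails, we can choose $\nu$ and $m\geq2$ so that none of the intermediate $\nu+k\al$ is a weight. By Lemma \ref{irr}, there are short roots $\beta_1,\ldots,\beta_r$ with sum $m\al$ such that
$$P=X_{\beta_1}\cdots X_{\beta_r}$$
is non-zero on $V[\nu]$. Choose $r$ minimal.

Interchanging two adjacent factors changes $P|_{V[\nu]}$ by a multiple of a shorter product of weight $m\al$, that is, by zero. So any subfamily of the factors can be made to act first. This has two consequences.

\smallskip
(a) If $\tau$ is the sum of a subfamily of the $\beta_j$, then $\nu+\tau\in\Omega(V)$. In particular, $\tau\neq\al$.

(b) No non-empty subfamily has sum $0$. Otherwise its product would preserve $V[\nu]$, and the remaining factors would contradict the minimality of $r$.

\smallskip
For each $i>2$, the terms $\ep_i$ and $-\ep_i$ occur equally often in $\beta_1,\ldots,\beta_r$. Match these occurrences in pairs, and for each pair join the two members of the family in which they occur. Each member has two terms, so the family splits into cycles and paths (a path may have just one member). A cycle has sum $0$, so by (b) there are none. The sum of a path is the sum of its two unmatched terms, and these lie in $\{\pm\ep_1,\pm\ep_2\}$.

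The path sums add up to $m\al$, so one of them has positive inner product with $\al$. By (a) it is $2\ep_1$ or $2\ep_2$, say $2\ep_1$. Another path sum has positive second coordinate, so it is $\ep_2+\ep_1$, $\ep_2-\ep_1$ or $2\ep_2$. The first two are excluded by (a), since $2\ep_1+(\ep_2-\ep_1)=\al$. Hence the two paths have total sum $2\al$. Now (a) gives $m=2$, and (b) shows that they exhaust the family.

It follows that no $\beta_j$ has a term $-\ep_1$ or $-\ep_2$. By (\ref{comm}), $X_\al$ commutes with every $X_{\beta_j}$. Reorder the factors so that $\beta_1$ has the term $\ep_1$. As $\beta_1\neq\al$, we have $\beta_1=\ep_1\pm\ep_i$ with $i>2$. Thus $\beta_1-\al$ is a short root, and (\ref{comm}) gives
$$P=X_\al Q-QX_\al,\qquad\text{where}\quad Q=X_{\beta_1-\al}X_{\beta_2}\cdots X_{\beta_r}.$$
Both $X_\al$ and $Q$ map $V[\nu]$ into $V[\nu+\al]=0$. So $P$ vanishes on $V[\nu]$, a contradiction. $\Box$

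\begin{lemma}\label{hook}
Let $\mu$ be a dominant weight with $\mu_2\leq1$. If $\mu$ satisfies $(\ref{bounds})$, then $\mu\in\Omega(V)$.
\end{lemma}

Proof. Let $s_j$ be the sum of the first $j$ coordinates of $\om-\mu$. By (\ref{bounds}), $s_1\geq0$, and $s_n$ is even and non-negative. As $\mu_2\leq 1$, the sequence $s_1,\ldots,s_n$ is non-decreasing while the coordinates of $\om$ are positive, and non-increasing afterwards. So all $s_j\geq0$. Since the last coordinate of $\om$ is $0$,
$$\om-\mu=\sum_{j=1}^{n-2}s_j(\ep_j-\ep_{j+1})+\Big(\frac{s_n}{2}+\mu_n\Big)(\ep_{n-1}-\ep_n)+\frac{s_n}{2}(\ep_{n-1}+\ep_n).$$
Hence $V$ has a weight $\nu=\mu+\beta_1+\cdots+\beta_r$ in which the $\beta_j$ are positive short roots. Take $r$ minimal, and suppose that $r>0$. Then $(\nu-\mu,\beta_j)>0$ for some $j$, and so $m:=(\nu,\beta_j)>0$ as $\mu$ is dominant. The reflection $\nu-m\beta_j$ of $\nu$ is a weight of $V$. By Lemma \ref{string}, so is $\nu-\beta_j$, contrary to minimality. Thus $\nu=\mu$. $\Box$

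\section{Abelian subgroups of $Sp_{2n}(2)$}

{\it Proof of Theorem} \ref{main}. When (1) or (2) holds, we verify the hypothesis of Lemma \ref{three}(1). Otherwise we show that no weight of $V_\om$ has all coordinates divisible by $3$, so that Lemma \ref{three}(2) applies.

\smallskip
Let $a_n=0$. If $\delta(\om)$ is even, then $0\in\Omega(V_\om)$ by Lemma \ref{hook}. If $\delta(\om)$ is odd and $\gamma(\om)\geq3$, then $\delta(\om)\geq 3$, and the same lemma gives the weights $\ep_1$, $3\ep_1$ and $2\ep_1+\ep_2$. If $\delta(\om)$ is odd and $\gamma(\om)\leq2$, then by (\ref{bounds}) every weight has an odd coordinate, which must be $\pm1$.

\smallskip
Let $a_n=1$, so that $\delta(\om')=\delta(\om)-n$. If $\delta(\om')<n$, then every weight of $V_{\om'}$ has a zero coordinate by (\ref{bounds}). So every weight of $V_\om$ has a coordinate $\pm1$ by (\ref{spin}).

Suppose finally that $\delta(\om')\geq n$. Since $\delta(\om')\leq(n-1)\gamma(\om')$, we have $\gamma(\om')\geq2$. By Lemma \ref{hook}, $V_{\om'}$ has weight $\om_n$ if $\delta(\om')-n$ is even, and weight $\ep_1+\om_n$ if it is odd. Now use (\ref{spin}). In the first case, $\si=-\om_n$ gives the weight $0$. In the second case, taking $\si=-\om_n$, $2\ep_1-\om_n$ and $2\ep_2-\om_n$ gives the weights $\ep_1$, $3\ep_1$ and $\ep_1+2\ep_2$. The last of these is $W$-conjugate to $2\ep_1+\ep_2$. $\Box$

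\section{An application: eigenvalue $1$}

As in the proof of Lemma \ref{three}, an element of $G$ has eigenvalue $1$ whenever its odd part does. So let $g\in G$ have odd order. It is conjugate to some $t\in\TT$, and by Lemma \ref{frob} squaring permutes the $n$ pairs $\{t_i,t_i^{-1}\}$. After applying an element of $W$, the string $(t_1,\ldots,t_n)$ therefore splits into {\it blocks}
$$(\zeta,\zeta^2,\ldots,\zeta^{2^{k-1}}),\qquad \zeta^{2^k}=\zeta^{\pm1}.$$
We call the order of $\zeta$ the order of the block. If it equals $2^k+1$ we speak of a {\it Singer block}; otherwise it is less than $2^k$. A Singer block of any length $k$ is afforded by a Singer cycle of $Sp_{2k}(2)$, that is, by multiplication by $\zeta$ on $\FF_{4^k}$ with the form ${\rm Tr}_{\FF_{4^k}/\FF_2}(xy^{2^k})$.

The value of a weight at $t$ is a product of contributions of the blocks. If the coordinates of the weight on a block are $c_1,\ldots,c_k$, the contribution is $\zeta^e$ with $e=\sum c_j2^{j-1}$.

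\begin{lemma}\label{block}
$(1)$ If the $c_j$ lie in $\{0,\pm1\}$ and are not all $0$, then the contribution of a Singer block is not $1$.

$(2)$ As the $c_j$ run over $\pm1$, the contribution runs over $\langle\zeta\rangle\setminus\{1\}$ for a Singer block, and over $\langle\zeta\rangle$ for any other block.
\end{lemma}

Proof. In (1) we have $0<|e|<2^k$. In (2), $e$ runs over the $2^k$ consecutive odd integers between $-2^k$ and $2^k$, and $\zeta$ has odd order. $\Box$

\medskip
Part (2) is an elementary form of \cite[Lemma 3.8]{Z}.

\medskip
{\it Proof of Theorem} \ref{uni}. Let $a_n=0$. If $\om=\om_i$ with $i$ odd, then by (\ref{bounds}) all weights are non-zero, with coordinates in $\{0,\pm1\}$. By Lemma \ref{block}(1), a Singer cycle of $G$ does not have eigenvalue $1$. For any other $\om$, Lemma \ref{hook} gives either the weight $0$, and we are done, or both $\ep_1$ and $2\ep_1+\ep_2$. If $t$ has a block of length greater than $1$, then some $2\ep_i-\ep_{i+1}$ takes the value $1$ at $t$. If not, then all $t_i^3=1$, so $t_1=1$, $t_2=1$ or $t_1^2=t_2^{\pm1}$. In each case $g$ has eigenvalue $1$.

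\smallskip
Let $a_n=1$ and $l={\rm Si}(n)$, and write the weights of $V_\om$ as $\mu+\si$ according to (\ref{spin}). Suppose that $\delta(\om')<l$. Take $g$ with $l$ Singer blocks of pairwise coprime orders, and all other $t_i$ equal to $1$. By (\ref{bounds}), each $\mu$ has zero coordinates throughout one of these blocks. That block contributes a non-trivial factor to $(\mu+\si)(t)$, and by coprimality $(\mu+\si)(t)\neq1$.

Suppose that $\delta(\om')\geq l$, and let $g$ be any element of odd order. Sort the Singer blocks of $t$ into classes according to the largest power $q$ of $2$ dividing the length $k$. If a prime $p$ divides $2^k+1$, then the order of $2$ modulo $p$ has $2$-part $2q$. So blocks in different classes have coprime orders, and there are at most $l$ classes. Note that $1\leq l<n$, as $n>1$. By Lemma \ref{hook}, $V_{\om'}$ has weight $\om_l$ or $\om_{l+1}$. Choose a $W$-conjugate $\mu$ of this weight with a non-zero coordinate in at least one block of each class. We choose $\si$ block by block so that $(\mu+\si)(t)=1$.

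By Lemma \ref{block}(2), a non-Singer block can be made to contribute $1$. A Singer block can contribute any element of $\langle\zeta\rangle$ other than its contribution to $\mu(t)$. If the block is alone in its class, this excluded element is not $1$, by Lemma \ref{block}(1). In a class with two or more blocks, let $C$ be the group of $(2^q+1)$-th roots of unity. As $2^q+1$ divides $2^k+1$, each block can contribute all elements of $C$ with at most one exception. Choose contributions in $C$ for all but two of the blocks. Since $2(|C|-1)>|C|$, the last two contributions can be given any product in $C$. So every class can be made to contribute $1$. $\Box$

\end{document}
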